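\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Bool}{\mathbf{Bool}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Exact criteria for admissibility and rectification of colored symmetric operads}
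\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N40, 18M60; Secondary 55P48, 18N70}

\begin{abstract}
Under the usual assumptions on smallness and transfinite composition, we give a necessary and sufficient condition for all colored symmetric operads in a symmetric monoidal model category to be admissible. The condition is strictly weaker than symmetric h-monoidality and than the equivariant monoid axiom. It is equivalent to the admissibility of one explicit $\Sigma$-free operad of sets. Parallel conditions characterize the rectifiability of all weak equivalences of operads and the preservation of sifted homotopy colimits by all forgetful functors. As a consequence, we determine when a Quillen equivalence lifts to algebras, with no cofibrancy assumption on the operads. Examples show that the assumption on transfinite composition cannot be omitted, and that rectification cannot in general be tested on free algebras.
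\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the homotopy theory of algebras over a colored symmetric operad $O$ in a symmetric monoidal model category $\C$. The first question is whether $O$ is \emph{admissible}, that is, whether the maps of $O$-algebras that are weak equivalences or fibrations in $\C$ determine a model structure. For example, the commutative operad is admissible in simplicial sets, but not in chain complexes of abelian groups. The second question is when a change of $O$, or of $\C$, leaves this homotopy theory unchanged.

Pavlov and Scholbach \cite{PS} treated both questions under a hypothesis called symmetric h-monoidality. It concerns the maps $Y\otimes_{\Sigma_n}i^{\pp n}$, where $Y$ is an object with a $\Sigma_n$-action and $i^{\pp n}$ is the iterated pushout product of a cofibration. These maps are the layers of a filtration on a cell attachment of algebras. Control of each layer is sufficient, but we shall see that it is not necessary. We obtain exact criteria by treating the cell attachment as a whole.

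A \emph{contraction module} over an object $X$ is a symmetric sequence $E$ with commuting, equivariant maps $E_{n+1}\otimes X\to E_n$. Given a map $i\colon X\to V$, let $E\ev V$ be the quotient of
$$\coprod_{n\ge0}E_n\otimes_{\Sigma_n}V^{\otimes n}$$
in which inserting $X$ through $i$ is identified with contracting it. There is a canonical map $E_0\to E\ev V$. If $E$ is concentrated in arities $0$ and $1$, this map is an arbitrary pushout of $E_1\otimes i$, as in the monoid axiom. Another choice of $E$ gives $Y\otimes_{\Sigma_n}i^{\otimes n}$. Each of our criteria is a homotopical property of $E\ev V$.

\begin{theorem}\label{intro1}
(See Theorem~\ref{adm}.) Let $\C$ be a combinatorial symmetric monoidal model category whose weak equivalences are closed under transfinite composition. The following are equivalent.
\begin{enumerate}[(i)]
\item Every colored symmetric operad in $\C$ is admissible.
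\item Every operad with two colors is admissible.
\item The $\Sigma$-free operad of sets $\cU$ defined in \S\ref{s2} is admissible in $\C$.
\item The map $E_0\to E\ev V$ is a weak equivalence for every generating acyclic cofibration $X\to V$ and every contraction module $E$ over $X$.
\end{enumerate}
\end{theorem}

We call (iv) the \emph{contraction axiom}. The theorem in the text has weaker assumptions, which also allow topological spaces. Proposition~\ref{strong} is a similar criterion for the forgetful functors to preserve cofibrations between cofibrant objects. Rectification is governed by the other variable of $E\ev V$.

\begin{theorem}\label{intro2}
(See Theorem~\ref{rect}.) Suppose that the weak equivalences of $\C$ are closed under filtered colimits and that all operads are admissible. Every weak equivalence of operads induces a Quillen equivalence if and only if $E\mapsto E\ev V$ preserves weak equivalences for every cofibration $X\to V$ between cofibrant objects.
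\end{theorem}

To treat individual maps of operads, we call $\C$ \emph{bar exact} if each functor $E\ev-$ sends the bar resolution of such a cofibration to a homotopy colimit diagram (Definition~\ref{bardef}). In the setting of the next theorem, the nonacyclic half of symmetric h-monoidality implies this.

\begin{theorem}\label{intro3}
(See Theorems~\ref{sifted} and~\ref{transport}.) Suppose that the weak equivalences of $\C$ are closed under filtered colimits. If $\C$ is bar exact, the forgetful functor of every admissible operad preserves sifted homotopy colimits. If all operads are admissible, the converse holds as well.

Let $L\colon\C\rightleftarrows\D\colon R$ be a Quillen equivalence between two such bar exact categories, with $R$ lax symmetric monoidal. Let $O$ and $P$ be admissible operads in $\C$ and $\D$. A map $O\to R(P)$ induces a Quillen equivalence of algebras if and only if $LQ(O\circ X)\to P\circ LX$ is a weak equivalence for all cofibrant $X$. Here $Q$ denotes cofibrant replacement.
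\end{theorem}

For $L=\mathrm{id}$ this is the free algebra criterion of \cite[Theorem~7.5]{PS}, without tractability and with bar exactness in place of symmetric h-monoidality. For general $L$ it removes the cofibrancy of $O$ from the Quillen equivalence of algebras in \cite[Theorem~8.10]{PS}, and the condition it gives is also necessary.

One might hope for three simpler statements: that the known sufficient conditions for admissibility are necessary, that transfinite compositions need no separate assumption, and that the free algebra criterion always holds. All three are false.

\begin{theorem}\label{intro4}
(See \S\S\ref{exA}--\ref{exC}.) There are combinatorial, tractable symmetric monoidal model categories with cofibrant unit having the following properties.
\begin{enumerate}[(a)]
\item Weak equivalences are closed under filtered colimits and all operads are admissible, but for some acyclic cofibration $j$ a pushout of $(j^{\pp2})_{\Sigma_2}$ is not a weak equivalence.
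\item The category is symmetric h-monoidal and satisfies the contraction axiom, but the modules over some monoid have no transferred model structure.
\item The category is proper, weak equivalences are closed under filtered colimits, and all operads are admissible, but some map of monoids is a weak equivalence on all free modules without inducing a Quillen equivalence.
\end{enumerate}
\end{theorem}

Part (b) also shows that alternative (b) of \cite[Theorem~5.11]{PS} needs \emph{strong} admissible generation, as assumed in the lemma used in its proof, and not only admissible generation.

The earlier general admissibility theorems give sufficient conditions. Schwede and Shipley \cite{SS} introduced the monoid axiom, which Muro \cite{Muro} applied to all nonsymmetric operads. Berger and Moerdijk \cite{BM03} used path objects. Besides \cite{PS}, conditions on the maps $Y\otimes_{\Sigma_n}j^{\pp n}$ are used by White and Yau \cite{WY18} and by White \cite[Corollary~C.5]{White}. White's equivariant monoid axiom asks that all transfinite composites of pushouts of these maps be weak equivalences, for acyclic cofibrations $j$. All these conditions on $j^{\pp n}$ fail in Theorem~\ref{intro4}(a). Batanin, De Leger and White \cite{BDW} showed that a model structure on pairs (operad, algebra) induces one on the algebras over each operad. Thus $\Sigma$-free operads were already known to control the others.

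Rectification and change of base are studied further by Carmona \cite{Carmona} and by White and Yau \cite{WY19}, whose main theorem assumes levelwise cofibrant operads. The free algebra condition of Theorem~\ref{intro3} appears in Mandell's survey \cite{Mandell} under the name derived monad equivalence. Preservation of sifted homotopy colimits was proved for $\Sigma$-cofibrant operads in \cite[Proposition~7.9]{PS}, and for $\Sigma$-free operads in equivariant simplicial sets by Marc \cite{Marc}. Its use for rectification goes back to Lurie \cite[\S4.5.4]{HA}.

In \S\ref{s2} we show that contraction modules describe exactly the cell attachments of operadic algebras. Theorems~\ref{intro1}, \ref{intro2} and~\ref{intro3} are proved in \S\ref{s3}, \S\ref{s4} and \S\ref{s5}. In \S\ref{s6} we show that all operads are admissible in every cartesian localization of simplicial presheaves, and we prove Theorem~\ref{intro4}.

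\section{Contraction modules}\label{s2}

Throughout, $\C$ is a closed symmetric monoidal model category with small limits and colimits. As in \cite{PS}, the unit axiom is not required. Operads are symmetric and have a set $W$ of colors. Maps of operads are the identity on colors, and their weak equivalences are defined levelwise. We write $O(s;w)$ for the operations with list of inputs $s$ and output $w$. We write $U\colon\Alg_O\to\C^W$ for the forgetful functor and $F_u\colon\C\to\Alg_O$ for the left adjoint of $A\mapsto A_u$. The functor $U$ preserves sifted colimits.

A \emph{core cofibration} is a cofibration between cofibrant objects. A map is an \emph{h-cofibration} if pushout along it preserves weak equivalences between objects under its source \cite{BB}. The \emph{nonacyclic half} of symmetric h-monoidality asks that $Y\otimes_{\Sigma_n}s^{\pp n}$ be an h-cofibration for every finite family $s$ of cofibrations, every multi-index $n$ and every $\Sigma_n$-object $Y$. The \emph{acyclic half} asks that it be an h-cofibration and a weak equivalence when the members of $s$ are acyclic \cite[Definition~2.1]{PS}.

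For a model category $\mathcal M$, let $\mathcal M_\infty$ be its localization as an $\infty$-category. It is cocomplete, and homotopy colimits compute its colimits. Quillen adjunctions induce adjunctions of localizations. Every diagram in $\mathcal M_\infty$ indexed by a small category is equivalent to a diagram in $\mathcal M$. For these facts see \cite[Chapter~7]{Cisinski}.

\begin{definition}
A \emph{power map} is a map $Y\otimes_{\Sigma_n}i^{\pp n}$, where $n\ge1$, $Y$ is a $\Sigma_n$-object and $i$ is a cofibration. A \emph{power chain} is an ordinal-indexed diagram, continuous at limit ordinals, whose successor maps are pushouts of power maps. We use the following conditions, each only where stated.
\begin{itemize}
\item[(Sm)] $\C$ is cofibrantly generated by sets $I$ and $J$ whose domains are small relative to composites of power chains.
\item[(Ch1)] A transfinite composite of weak equivalences, each of which is the composite of a power chain, is a weak equivalence.
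\item[(Ch2)] The colimit of every power chain is a homotopy colimit.
\end{itemize}
\end{definition}

Combinatorial model categories satisfy (Sm). By refinement and cofinality, (Ch2) extends to continuous chains whose successor maps are composites of power chains. Transfinite induction then shows that (Ch2) implies (Ch1).

\begin{lemma}
Condition (Ch2) holds if weak equivalences are closed under filtered colimits. It also holds if $\C$ is cofibrantly generated and $\C(X,-)$ preserves colimits of power chains for each domain or codomain $X$ of a generating cofibration.
\end{lemma}

\begin{proof}
Let $(Z_\alpha)$ be a power chain. By successive factorizations, construct a continuous chain $(Z'_\alpha)$ of core cofibrations and a map $Z'_\alpha\to Z_\alpha$ that is an acyclic fibration at nonlimit ordinals. Its colimit computes the homotopy colimit, provided the map is also a weak equivalence at each limit stage. In the first case this is immediate. In the second, both chains are power chains, so every lifting problem against a generating cofibration comes from a successor stage and can be solved there.
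\end{proof}

The second case is the finiteness used in \cite{PS} to cover topological spaces.

\begin{definition}
A \emph{contraction module} over $X\in\C$ is a symmetric sequence $E$ with $\Sigma_n$-equivariant maps $c\colon E_{n+1}\otimes X\to E_n$. We require the double contraction $E_{n+2}\otimes X\otimes X\to E_n$ to be invariant under exchanging the last two inputs and the two copies of $X$ simultaneously. Weak equivalences of contraction modules are defined aritywise.

Given $i\colon X\to V$, the object $E\ev V$ is defined by the following universal property. A map $E\ev V\to Z$ is a family of $\Sigma_n$-invariant maps $\varphi_n\colon E_n\otimes V^{\otimes n}\to Z$, $n\ge0$, such that the two maps
$$E_{n+1}\otimes V^{\otimes n}\otimes X\rightrightarrows Z,$$
given by $i$ followed by $\varphi_{n+1}$ and by $c$ followed by $\varphi_n$, agree.
\end{definition}

The object $E\ev V$ is a coequalizer of coproducts. It is functorial in $V\in X/\C$. It preserves colimits in $E$, and these are computed aritywise. Let $E^{<n}$ be the module that agrees with $E$ in arities below $n$ and is initial in the others. For a $\Sigma_n$-object $Y$, define a module $E^Y$ by
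$$E^Y_k=Y\otimes_{\Sigma_{n-k}}X^{\otimes(n-k)}\quad(0\le k\le n),\qquad E^Y_k=\emptyset\quad(k>n),$$
with the projections as contractions.

The next two statements are a form of the pushout filtration of Elmendorf and Mandell \cite[\S12]{EM}, Fresse \cite[\S18.2]{Fresse} and Harper \cite[\S7]{Harper}, in which $E\ev V$ is implicit.

\begin{lemma}\label{filt}
Let $i\colon X\to V$ be a map and let $n\ge1$. The following hold naturally in $V\in X/\C$.
\begin{enumerate}[(i)]
\item $E^Y\ev V=Y\otimes_{\Sigma_n}V^{\otimes n}$, and the map $(E^Y)^{<n}\ev V\to E^Y\ev V$ is $Y\otimes_{\Sigma_n}i^{\pp n}$.
\item The map $E^{<n}\ev V\to E^{<n+1}\ev V$ is a pushout of this map for $Y=E_n$.
\end{enumerate}
Consequently $E\ev X=E_0$. If $i$ is a cofibration, then $E_0\to E\ev V$ is the composite of a power chain.
\end{lemma}

\begin{proof}
(i) A map $E^Y\ev V\to Z$ is a family of $(\Sigma_{n-k}\times\Sigma_k)$-invariant maps
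$$Y\otimes X^{\otimes(n-k)}\otimes V^{\otimes k}\to Z,\qquad 0\le k\le n,$$
each of which is the restriction of the next along $i$. Such a family is determined by its last member, which is an arbitrary invariant map. A family with the last member omitted is the same as a $\Sigma_n$-invariant cocone on the punctured cube whose colimit is the domain of $Y\otimes i^{\pp n}$.

(ii) Iterated contraction defines a map $E^Y\to E^{<n+1}$. Checking each arity shows that $E^{<n+1}$ is the pushout of $E^{<n}\leftarrow(E^Y)^{<n}\to E^Y$. Apply $(-)\ev V$.

Finally, $E=\colim_nE^{<n}$ and $E^{<1}\ev V=E_0$, and pushout products of identities are isomorphisms.
\end{proof}

Let $O_A$ be the enveloping operad of an $O$-algebra $A$. Its algebras are the $O$-algebras under $A$. We use the following standard facts, for which see \cite[\S1]{BM09} and \cite[Proposition~4.4]{PS}. We have $O_A(;w)=A_w$, and $O_A=O$ if $A$ is initial. The functor $A\mapsto O_A(s;w)$ preserves reflexive coequalizers and filtered colimits. The formula for the enveloping operad of a free algebra, applied to $O_A$, gives
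\begin{equation}\label{env}
O_{A\sqcup F_uZ}(s;w)=\coprod_{n\ge0}O_A(s,u^n;w)\otimes_{\Sigma_n}Z^{\otimes n}.
\end{equation}
The map from this object to $O_A(s;w)$ induced by a map $Z\to A_u$ is composition with constants.

\begin{proposition}\label{push}
Let $A$ be an $O$-algebra and let $X\to A_u$ be a map. For fixed $s$ and $w$, composition with $X\to O_A(;u)$ makes $E_n=O_A(s,u^n;w)$ a contraction module over $X$. For $V\in X/\C$, put $A'=A\sqcup_{F_uX}F_uV$. Then $O_A(s;w)\to O_{A'}(s;w)$ is the map $E_0\to E\ev V$, naturally in $V$, $O$ and $A$. In particular, $A_w\to A'_w$ is of this form.
\end{proposition}

\begin{proof}
The module axioms follow from those of the operad $O_A$. The algebra $A'$ is the reflexive coequalizer of $A\sqcup F_u(V\sqcup X)\rightrightarrows A\sqcup F_uV$, where $X$ is sent to $V$ and to $A_u$. By \eqref{env}, $O_{A'}(s;w)$ is therefore the coequalizer of
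$$\coprod_{n,k\ge0}E_{n+k}\otimes_{\Sigma_n\times\Sigma_k}\bigl(V^{\otimes n}\otimes X^{\otimes k}\bigr)\rightrightarrows\coprod_{n\ge0}E_n\otimes_{\Sigma_n}V^{\otimes n}.$$
One map applies $X\to V$ to the last $k$ factors and the other contracts them. The summands with $k=1$ impose the relations defining $E\ev V$. The relations for larger $k$ follow by iteration.
\end{proof}

Conversely, every contraction module occurs in this way. We realize it in two operads.

Given $E$ over $X$, let $P_E$ be the operad with colors $a,b$ and
$$P_E(;a)=X,\qquad P_E(a;a)=P_E(b;b)=1,\qquad P_E(a^n;b)=E_n\quad(n\ge0).$$
All other levels are initial. Apart from identities, the only compositions are the iterated contractions.

Let $\cU$ be the following operad of sets with colors $v,0,1,2,\dots$. The only operation with output $v$ is the identity. An operation with output $n$ has $k\ge0$ inputs of color $v$ and one input of color $n+k$. It is a bijection from the disjoint union of $\{1,\dots,n\}$ and the set of $v$-inputs to $\{1,\dots,n+k\}$. Operations compose as bijections. The permutations of the $v$-inputs act freely, so $\cU$ is $\Sigma$-free. A $\cU$-algebra in $\C$ is a pair $(X,E)$ consisting of an object and a contraction module over it.

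\begin{lemma}\label{test}
Let $E$ be a contraction module over $X$ and let $i\colon X\to V$ be a map.
\begin{enumerate}[(i)]
\item The initial $P_E$-algebra is $(X,E_0)$. Its pushout along $F_a(i)$, attached by the identity of $X$, is $(V,E\ev V)$.
\item The pushout of the $\cU$-algebra $(X,E)$ along $F_v(i)$, attached by the identity of $X$, has $E\ev V$ in color $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A $P_E$-algebra is an object $V'\in X/\C$ together with a map $E\ev{V'}\to Z$. Both claims follow from the universal properties.

(ii) The functor $(X,E)\mapsto X$ has a right adjoint, so the pushout has the form $(V,E')$. For a module $H$ over $V$, maps $E'\to H$ correspond to maps $E\to i^*H$ of modules over $X$. Take $H_n=\underline{\mathrm{Hom}}(V^{\otimes n},Z)$, with evaluation as contraction. By definition, maps $E\to i^*H$ are maps $E\ev V\to Z$. Likewise, maps $E'\to H$ are maps $E'_0=E'\ev V\to Z$. Hence $E'_0=E\ev V$.
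\end{proof}

\section{Admissibility of operads}\label{s3}

We use Kan's transfer theorem \cite[Theorem~11.3.2]{Hirschhorn}. It says that $O$ is admissible if the sets $\bigcup_uF_u(I)$ and $\bigcup_uF_u(J)$ permit the small object argument and relative cell complexes on the second set are underlying weak equivalences.

\begin{theorem}\label{adm}
Suppose that $\C$ satisfies (Sm) and (Ch1). The following are equivalent.
\begin{enumerate}[(i)]
\item Every operad in $\C$ is admissible.
\item Every operad with two colors is admissible.
\item The operad $\cU$ is admissible in $\C$.
\item $E_0\to E\ev V$ is a weak equivalence for every $X\to V$ in $J$ and every contraction module $E$ over $X$.
\item The same holds for every acyclic cofibration $X\to V$.
\end{enumerate}
Each of (ii) and (iii) implies (v) without any assumption on $\C$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii) and (iii), and (v) implies (iv). For an admissible operad each $F_u$ is left Quillen. Pushouts of $F_u(j)$ are therefore weak equivalences when $j$ is an acyclic cofibration. By Lemma~\ref{test}, each of (ii) and (iii) implies (v).

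Assume (iv), and let $O$ be an operad. Consider a relative cell complex of $O$-algebras with cells $F_u(i)$, $i\in I\cup J$, attached one at a time. By Proposition~\ref{push}, its underlying map in each color is a transfinite composite of maps $E_0\to E\ev V$. By Lemma~\ref{filt}, each of these is the composite of a power chain. Since $U$ preserves filtered colimits, (Sm) gives the smallness required by the transfer theorem. If all cells come from $J$, each map $E_0\to E\ev V$ is a weak equivalence by (iv), and so is their composite by (Ch1). Thus $O$ is admissible.
\end{proof}

\begin{remark}
Condition (Ch1) is used only for transfinite composites of the maps in (iv). By Lemma~\ref{filt}, White's equivariant monoid axiom makes all these composites weak equivalences, so the proof contains his criterion too.

If $E$ is concentrated in arities $0$ and $1$, then $P_E$ is a nonsymmetric operad. Under (Ch1), the monoid axiom is therefore necessary for the admissibility of all nonsymmetric colored operads.
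\end{remark}

The next corollary shows that the hypothesis of \cite{PS} is optimal in the presence of its nonacyclic half.

\begin{corollary}
Suppose that $\C$ satisfies (Sm), (Ch1) and the nonacyclic half of symmetric h-monoidality. All operads are admissible if and only if $\C$ is symmetric h-monoidal.
\end{corollary}

\begin{proof}
All cofibrations are h-cofibrations, so $\C$ is left proper. Hence every pushout of a map that is both an h-cofibration and a weak equivalence is a weak equivalence \cite[\S1]{BB}. By Lemma~\ref{filt} and (Ch1), symmetric h-monoidality implies the contraction axiom.

Conversely, assume Theorem~\ref{adm}(v) and let $j$ be an acyclic cofibration. The modules $(E^Y)^{<n}$ and $E^Y$ agree in arity $0$. By Lemma~\ref{filt}(i) and the two-out-of-three property, $Y\otimes_{\Sigma_n}j^{\pp n}$ is a weak equivalence.

For a finite family $s$, write $s^{\pp n}=j^{\pp m}\pp t$ with $m\ge1$, where $t\colon D\to D'$ is equivariant for the remaining factor $H$ of $\Sigma_n$. Then $Y\otimes_{\Sigma_n}s^{\pp n}$ is the corner map of a square with parallel sides
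$$(Y\otimes_HD)\otimes_{\Sigma_m}j^{\pp m}\quad\text{and}\quad(Y\otimes_HD')\otimes_{\Sigma_m}j^{\pp m}.$$
The second side and every pushout of the first are weak equivalences. Hence so is the corner map.
\end{proof}

An admissible operad is \emph{strongly admissible} if $U$ preserves core cofibrations. The sufficient condition of \cite[Theorem~6.7]{PS} has the following exact counterpart.

\begin{proposition}\label{strong}
Suppose that $\C$ satisfies (Sm), its unit is cofibrant, $I$ consists of core cofibrations, and all operads are admissible. Every levelwise cofibrant operad is strongly admissible if and only if $E_0\to E\ev V$ is a cofibration for every $X\to V$ in $I$ and every aritywise cofibrant $E$.
\end{proposition}

\begin{proof}
For such $E$, the operad $P_E$ is levelwise cofibrant, so necessity follows from Lemma~\ref{test}(i).

Conversely, suppose that $O_A$ is levelwise cofibrant and that $A\to B$ is a relative cell complex on the sets $F_u(I)$. Proposition~\ref{push} and induction on the cells show that $O_A\to O_B$ is a levelwise cofibration. Starting from the initial algebra and passing to retracts, we see that $O_A$ is levelwise cofibrant for every cofibrant $A$. Every cofibration out of $A$ is a retract of a relative cell complex under $A$. Now take arity zero.
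\end{proof}

\section{Rectification of algebras over operads}\label{s4}

Rectification theorems are usually proved by induction over the cells of a cofibrant algebra, with tractability ensuring that the cells are core cofibrations. The following lemma makes both tractability and cofibrant generation unnecessary. We state it for diagrams, for use in \S\ref{s5}.

Let $\T$ be a small category and put $h_k=\T(k,-)$. A dot denotes the copower with a set. A diagram $\T\to\Alg_O$ is \emph{cellular} if it is built from the initial diagram by a transfinite sequence of pushouts along maps $h_k\cdot F_u(i)$, where $i$ is a core cofibration. At $l\in\T$, such a map is $F_u$ of the core cofibration $h_k(l)\cdot i$.

\begin{lemma}\label{cell}
If $\C$ satisfies (Ch2), every diagram $B\colon\T\to\Alg_O$ receives an objectwise weak equivalence from a cellular diagram.
\end{lemma}

\begin{proof}
We construct cellular diagrams $A^0\to A^1\to\cdots$ over $B$, with $A^0$ initial. Given $A^r$, choose for each pair $(k,u)$ a weak equivalence $X\to A^r(k)_u$ with $X$ cofibrant. Factor $X\to B(k)_u$ as a cofibration $i\colon X\to V$ followed by a weak equivalence. Form $A^{r+1}$ by attaching the cells $h_k\cdot F_u(i)$ one at a time, and extend the map to $B$ using $V\to B(k)_u$. Let $A=\colim_rA^r$.

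Fix $(k,u)$. By Proposition~\ref{push}, Lemma~\ref{filt} and (Ch2), $A(k)_u$ is the homotopy colimit of the $A^r(k)_u$. In the slice of $\C_\infty$ over $B(k)_u$, each map $A^r(k)_u\to A^{r+1}(k)_u$ factors through the corresponding $V$, which is a terminal object. Insert these terminal objects into the sequence. They form a cofinal subsequence, so the colimit is terminal. Thus $A(k)_u\to B(k)_u$ is a weak equivalence.
\end{proof}

\begin{theorem}\label{rect}
Suppose that $\C$ satisfies (Ch2), and consider the following condition.
\begin{itemize}
\item[$(*)$] For every core cofibration $X\to V$, the functor $E\mapsto E\ev V$ preserves weak equivalences.
\end{itemize}
If $(*)$ holds, every weak equivalence $f\colon O\to P$ of admissible operads induces a Quillen equivalence $f_*\colon\Alg_O\rightleftarrows\Alg_P\colon f^*$. Conversely, $(*)$ holds if all operads with two colors are admissible and all weak equivalences between them induce Quillen equivalences.
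\end{theorem}

\begin{proof}
The functor $f^*$ preserves and reflects weak equivalences. Hence the adjunction is a Quillen equivalence exactly when the unit $A\to f^*f_*A$ is a weak equivalence for all cofibrant $A$.

Assume $(*)$. Cellular algebras are cofibrant, and $f_*$ preserves weak equivalences between cofibrant objects. By Lemma~\ref{cell} with $\T$ a point, it suffices to treat cellular $A$. We prove by induction on the cells that $O_A\to P_{f_*A}$ is a weak equivalence, and then take arity zero.

For the initial algebra this map is $f$. After attaching a cell $F_uX\to F_uV$, each of its levels has the form $E\ev V\to E'\ev V$ by Proposition~\ref{push}. Here $E\to E'$ is a weak equivalence by induction, so $(*)$ applies. At a limit stage, both sides are levelwise homotopy colimits of the earlier stages by (Ch2).

Conversely, a weak equivalence $E\to E'$ gives a weak equivalence $f\colon P_E\to P_{E'}$. By Lemma~\ref{test}(i), the algebra $(V,E\ev V)$ is cofibrant and $f_*$ sends it to $(V,E'\ev V)$. The unit in color $b$ is $E\ev V\to E'\ev V$.
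\end{proof}

\section{Sifted colimits and transport of operadic algebras}\label{s5}

The proof in \cite[Proposition~7.9]{PS} that $U$ preserves sifted homotopy colimits shows that $U$ preserves cofibrant diagrams. This can fail for operads that are not $\Sigma$-cofibrant \cite[\S2]{Marc}. We replace each cell attachment by a bar construction, a device used for simplicial algebras by Rezk \cite{Rezk}.

For a map $i\colon X\to V$, let
$$V_p=X\sqcup X^{\sqcup p}\sqcup V,\qquad p\ge0,$$
be the two-sided bar construction for the coproduct. The first summand makes $V_\bullet\to V$ an augmented simplicial object in $X/\C$. Regarded in $\C$, it has extra degeneracies. If $i$ is a core cofibration, so is each map $X\to V_p$.

\begin{definition}\label{bardef}
The category $\C$ is \emph{bar exact} if the map
$$\hocolim_{[p]\in\Delta^{\mathrm{op}}}E\ev{V_p}\to E\ev V$$
is an equivalence for every core cofibration $X\to V$ and every contraction module $E$ over $X$.
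\end{definition}

By Proposition~\ref{push}, bar exactness implies the following. For any operad $O$, any algebra $A$, any core cofibration $X\to V$ and any map $X\to A_u$, we have
\begin{equation}\label{bar}
\hocolim_p\,U\bigl(A\sqcup F_u(X^{\sqcup p}\sqcup V)\bigr)\simeq U\bigl(A\sqcup_{F_uX}F_uV\bigr).
\end{equation}

\begin{proposition}\label{hbar}
Suppose that $\C$ satisfies (Ch2), and that every pushout along $Y\otimes_{\Sigma_n}i^{\pp n}$ is a homotopy pushout when $i$ is a core cofibration. Then $\C$ is bar exact.
\end{proposition}

\begin{proof}
Call $E$ exact if $E\ev{V_\bullet}\to E\ev V$ is a homotopy colimit diagram. We show by induction on $n$ that every module concentrated in arities at most $n$ is exact. For $n=0$ the diagram is constant.

For $n\ge1$, put $Y=E_n$. The module $E^Y$ is exact, because its diagram is obtained by applying the functor $Y\otimes_{\Sigma_n}(-)^{\otimes n}$ on $\C$ to a diagram with extra degeneracies. The modules $(E^Y)^{<n}$ and $E^{<n}$ are exact by induction. By Lemma~\ref{filt} and the hypothesis, the diagram for $E$ is the homotopy pushout of these three diagrams, in each simplicial degree and at the augmentation. Hence $E$ is exact.

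For general $E$, condition (Ch2) gives $E\ev{V'}\simeq\hocolim_nE^{<n}\ev{V'}$ for $V'=V$ and for $V'=V_p$. Hence $E$ is exact too.
\end{proof}

The hypothesis on pushouts follows from the nonacyclic half of symmetric h-monoidality, since in a left proper category pushouts along h-cofibrations are homotopy pushouts \cite[\S1]{BB}. It holds for chain complexes over any commutative ring, with the projective model structure. Indeed, cofibrations there are degreewise split monomorphisms, and hence so are power maps.

\begin{theorem}\label{sifted}
Suppose that $\C$ satisfies (Ch2). If $\C$ is bar exact, then for every admissible operad $O$ the functor
$$U\colon(\Alg_O)_\infty\to(\C^W)_\infty$$
preserves sifted colimits and is monadic. Conversely, $\C$ is bar exact if all operads with two colors are admissible and their forgetful functors preserve geometric realizations.
\end{theorem}

\begin{proof}
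Suppose that $\C$ is bar exact. It suffices to show that $U$ preserves geometric realizations and colimits over directed posets \cite[Corollary~5.5.8.17 and \S5.3.1]{HTT}. So let $\T$ be $\Delta^{\mathrm{op}}$ or a directed poset. In either case $\T$ has finite sets of morphisms and is sifted as an $\infty$-category. By Lemma~\ref{cell}, we need only consider cellular diagrams $A\colon\T\to\Alg_O$. Write $\bar A$ for the strict colimit of $A$.

The algebra $\bar A$ is the homotopy colimit of $A$ in $\Alg_O$. This holds for $h_k\cdot F_uZ$ with $Z$ cofibrant, since that diagram is a homotopy left Kan extension from the object $k$. It passes to cellular diagrams by induction. Indeed, the pushouts and chains in a cellular presentation are formed along core cofibrations of algebras, both objectwise and after taking the colimit over $\T$.

Call a diagram $A$ \emph{good} if the natural map
$$\gamma_A\colon\hocolim_\T UA\to U\bar A$$
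is an equivalence. It remains to show that cellular diagrams are good. Call a diagram \emph{elementary} if it is a finite coproduct of diagrams $h_k\cdot F_uZ$ with $Z$ cofibrant. We prove by induction on the cells of $A$ that $A\sqcup P$ is good for every elementary $P$.

\emph{The initial diagram.} Let $P=\coprod_{t=1}^rh_{k_t}\cdot F_{u_t}Z_t$, and let $\Fin$ be the category of finite sets. Then $UP=G\circ h$, where
$$h=(h_{k_1},\dots,h_{k_r})\colon\T\to\Fin^r,\qquad G(S_1,\dots,S_r)=U\Bigl(\coprod_tS_t\cdot F_{u_t}Z_t\Bigr).$$
Consider the comma category of $(S_1,\dots,S_r)$ under $h$. It is the category of cocones in $\T$ on the finite family containing $|S_t|$ copies of each $k_t$. Since $\T$ is sifted, this category is weakly contractible. Thus $h$ is homotopy cofinal. The category $\Fin^r$ has a terminal object, so
$$\hocolim_\T UP\simeq G(*,\dots,*)=U\bar P,$$
and this equivalence is $\gamma_P$.

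\emph{Attaching a cell.} Let $A'$ be obtained from $A$ by attaching $h_k\cdot F_uX\to h_k\cdot F_uV$. The bar construction
$$B_p=A\sqcup P\sqcup h_k\cdot F_u(X^{\sqcup p}\sqcup V)$$
is a simplicial object augmented over $A'\sqcup P$. Each $B_p$ is the coproduct of $A$ and an elementary diagram, so it is good by induction. Apply \eqref{bar} to the core cofibrations $h_k(l)\cdot(X\to V)$ for $l\in\T$, and to $X\to V$ itself. This gives
$$\hocolim_pUB_p(l)\simeq U(A'\sqcup P)(l),\qquad\hocolim_pU\bar B_p\simeq U(\bar A'\sqcup\bar P).$$
Interchanging homotopy colimits identifies $\gamma_{A'\sqcup P}$ with $\hocolim_p\gamma_{B_p}$, which is an equivalence.

\emph{Limit stages.} Let $A=\colim_\alpha A_\alpha$. In each color, the chains $U(A_\alpha\sqcup P)(l)$ and $U(\bar A_\alpha\sqcup\bar P)$ refine to power chains. By (Ch2), $\gamma_{A\sqcup P}$ is the homotopy colimit of the equivalences $\gamma_{A_\alpha\sqcup P}$.

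Thus $U$ preserves sifted colimits. It is a conservative right adjoint, so it is monadic by \cite[Theorem~4.7.3.5]{HA}.

For the converse, let $X\to V$ be a core cofibration. By Lemma~\ref{test}(i), the simplicial $P_E$-algebra $(V_\bullet,E\ev{V_\bullet})$ is the two-sided bar construction of the span
$$(X,E_0)\leftarrow F_aX\to F_aV.$$
All three algebras are cofibrant and the right map is a cofibration. The homotopy colimit of the bar construction is therefore the pushout $(V,E\ev V)$. Applying $U$ and taking color $b$ gives bar exactness.
\end{proof}

Now let $L\colon\C\rightleftarrows\D\colon R$ be a Quillen adjunction of symmetric monoidal model categories, with $R$ lax symmetric monoidal. Let $O$ and $P$ be admissible $W$-colored operads in $\C$ and $\D$, and let $f\colon O\to R(P)$ be a map of operads. Then $R$ lifts to a right Quillen functor $\bar R\colon\Alg_P\to\Alg_O$. Its left adjoint $\bar L$ exists by the adjoint lifting theorem, and sends the free algebra $O\circ X$ to $P\circ LX$. The unit at $O\circ X$ is adjoint to a map $L(O\circ X)\to P\circ LX$ in $\D^W$.

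\begin{theorem}\label{transport}
Suppose that $(L,R)$ is a Quillen equivalence, and that $\C$ and $\D$ are bar exact and satisfy (Ch2). Then $(\bar L,\bar R)$ is a Quillen equivalence if and only if the composite
$$LQ(O\circ X)\to L(O\circ X)\to P\circ LX$$
is a weak equivalence for every cofibrant $X\in\C^W$.

In particular, a map $f\colon O\to P$ of admissible operads in $\C$ induces a Quillen equivalence if and only if $f\circ X$ is a weak equivalence for every cofibrant $X$.
\end{theorem}

\begin{proof}
A fibrant replacement in $\Alg_P$ is also one in $\D^W$. Since $(L,R)$ is a Quillen equivalence, the stated condition therefore says that the derived unit of $(\bar L,\bar R)$ is an equivalence at each $O\circ X$. This proves necessity.

For sufficiency we use \cite[Corollary~4.7.3.16]{HA}. It concerns a functor $H\colon\mathcal A\to\mathcal B$ over an $\infty$-category $\mathcal E$, where $\mathcal A$ and $\mathcal B$ have geometric realizations and both functors to $\mathcal E$ are conservative right adjoints preserving them. It says that $H$ is an equivalence if the canonical map from each free object of $\mathcal B$ to the image of the corresponding free object of $\mathcal A$ is an equivalence.

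Take $\mathcal E=(\C^W)_\infty\simeq(\D^W)_\infty$, and let $H$ be the right derived functor of $\bar R$. The hypotheses on the functors to $\mathcal E$ hold by Theorem~\ref{sifted}. The canonical maps are the derived units just considered.
\end{proof}

Bar exactness also reduces admissibility to a condition on coproducts. Part (i) below extends Hinich's criterion for chain complexes \cite{Hinich}.

\begin{corollary}\label{free}
Suppose that $\C$ is bar exact, satisfies (Sm) and (Ch1), and that $J$ consists of core cofibrations.
\begin{enumerate}[(i)]
\item An operad $O$ is admissible if and only if $A\sqcup F_u(j)$ is a weak equivalence for all $O$-algebras $A$, all colors $u$ and all $j\in J$.
\item All operads are admissible if and only if $\coprod_nY_n\otimes_{\Sigma_n}j^{\otimes n}$ is a weak equivalence for all symmetric sequences $Y$ and all $j\in J$.
\end{enumerate}
\end{corollary}

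\begin{proof}
(i) The condition is necessary because $A\sqcup F_u(j)$ is a pushout of $F_u(j)$. Conversely, let $j\colon X\to V$ be in $J$ and let $X\to A_u$ be a map. Compare \eqref{bar} for $\mathrm{id}_X$ and for $j$. In degree $p$ the comparison map is $A\sqcup F_u(X^{\sqcup p})\sqcup F_u(j)$, which is a weak equivalence. Hence $A\to A\sqcup_{F_uX}F_uV$ is a weak equivalence. Conclude as in Theorem~\ref{adm}.

(ii) Sufficiency follows from (i) and \eqref{env}. For necessity, apply the contraction axiom to $\coprod_nE^{Y_n}$.
\end{proof}

\section{Applications and counterexamples}\label{s6}

\subsection{Cartesian localizations}
Corollary~\ref{free} can be checked without knowing the generating acyclic cofibrations. We use Dror Farjoun's description of orbit spaces \cite[Chapter~4]{Farjoun}. For a finite group $G$ acting on a simplicial set $Z$, the natural map
$$\hocolim_{G/H\in\mathrm{Orb}_G^{\mathrm{op}}}Z^H\to Z/G$$
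is a weak equivalence, where $\mathrm{Orb}_G$ is the orbit category.

\begin{proposition}
Let $\C$ be a left Bousfield localization, at a set of maps, of the injective model structure on simplicial presheaves on a small category. If $\C$ is a cartesian model category, then all operads in $\C$ are admissible and their forgetful functors preserve sifted homotopy colimits.
\end{proposition}

\begin{proof}
The category is combinatorial and all objects are cofibrant. Power maps are monomorphisms, hence cofibrations. So (Ch2) holds, and $\C$ is bar exact by Proposition~\ref{hbar}.

For a subgroup $H\le\Sigma_n$ with $r$ orbits on $\{1,\dots,n\}$, we have $(Y\times X^n)^H=Y^H\times X^r$. A weak equivalence $j$ therefore induces weak equivalences on all these fixed points. Homotopy colimits preserve local equivalences, so the formula above, applied objectwise, shows that $Y\times_{\Sigma_n}j^{\times n}$ is a weak equivalence. Coproducts preserve weak equivalences as well. Apply Corollary~\ref{free}(ii) and Theorem~\ref{sifted}.
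\end{proof}

This applies, for instance, to complete Segal spaces and to $\Theta_n$-spaces.

\subsection{A construction of model structures}
The next two examples use the same recipe. Let $\C$ be locally presentable, $\cN$ a set of objects and $K$ a set of maps. Let $p(A)$ be the set of $N\in\cN$ that admit a map to $A$. A map $A\to B$ gives $p(A)\subseteq p(B)$, and we call it a weak equivalence if $p(A)=p(B)$. Put
$$I=K\cup\{\emptyset\to N\}_{N\in\cN},\qquad J=K\cup\{N\to N\sqcup N\}_{N\in\cN}.$$

\begin{lemma}\label{pattern}
If relative $J$-cell complexes are weak equivalences, then $I$ and $J$ generate a model structure with these weak equivalences. If $\C$ is closed symmetric monoidal, the pushout product axiom holds provided that $I\pp I$ consists of cofibrations and $K\pp I$ of weak equivalences.
\end{lemma}

\begin{proof}
Weak equivalences have the two-out-of-three property and are closed under retracts. The maps in $J$ are relative $I$-cell complexes, and $I$-injective maps are weak equivalences. Let $A\to B$ be a $J$-injective weak equivalence, and let $N\to B$ be a map with $N\in\cN$. Some map $N\to A$ exists, so lifting against $N\to N\sqcup N$ lifts the given map to $A$. Thus $A\to B$ is $I$-injective, and the recognition theorem \cite[Theorem~2.1.19]{Hovey} applies.

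The pushout product of $N\to N\sqcup N$ with any map $A\to B$ is
$$(N\otimes B)\sqcup(N\otimes A)\to(N\otimes B)\sqcup(N\otimes B).$$
There is a map in the opposite direction, so this is a weak equivalence. The pushout product axiom now follows by checking generators.
\end{proof}

In a product of categories, we identify an object of one factor with the tuple whose other entries are initial.

\subsection{The equivariant monoid axiom is not necessary}\label{exA}
Let $\mathcal R$ be the category generated by $j\colon a\to b$ and $r\colon b\to a$ subject to $rj=\mathrm{id}_a$. Let $\widehat{\mathcal R}$ be its category of presheaves. Define a contravariant functor $M$ from $\mathcal R\times\mathcal R$ to finite sets of words by
$$M(a,a)=\{e\},\quad M(b,a)=\{e,x\},\quad M(a,b)=\{e,y\},\quad M(b,b)=\{e,x,y,xy,yx\}.$$
Here $e$ is the empty word. The map $j$ acts by deleting the letter $x$ in the first variable and the letter $y$ in the second. The map $r$ acts by inclusion. Exchanging the letters makes $M$ symmetric.

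Taking power sets gives a symmetric covariant functor to the category $\Bool$ of Boolean algebras. It extends to a symmetric functor
$$\boxtimes\colon\widehat{\mathcal R}\times\widehat{\mathcal R}\to\Bool$$
that preserves colimits in each variable. We write $\mathbf2$ for the initial Boolean algebra and $\mathbf0$ for the one-element algebra. Finite colimits of finite Boolean algebras are dual to limits of finite sets.

Let $\C=\Set\times\widehat{\mathcal R}\times\Bool$, with factors in degrees $0,1,2$. Give it the graded tensor product in which sets act by copowers, two objects of degree $1$ are multiplied by $\boxtimes$, and products of total degree greater than $2$ are initial. This is a closed symmetric monoidal category. Take $\cN=\{1,a,\mathbf0\}$. Let $K$ consist of $j$ and the monomorphisms between finite Boolean algebras different from $\mathbf0$, up to isomorphism.

All maps in $J$ are split monomorphisms. Hence so are relative $J$-cell complexes, and they are weak equivalences. The pushout product with $\emptyset\to1$ is the identity operation. The remaining members of $I\pp I$ are isomorphisms, except for $(\emptyset\to a)\pp j$, its transpose, and $j\pp j$. These are dual to the surjections
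$$M(a,b)\to M(a,a),\qquad M(b,a)\to M(a,a),\qquad M(b,b)\to M(b,a)\times M(a,b),$$
so they lie in $K$. By Lemma~\ref{pattern}, $\C$ is a combinatorial symmetric monoidal model category. Its unit and the domains of $I$ and $J$ are cofibrant. The objects of $\cN$ are finitely presentable, so weak equivalences are closed under filtered colimits and transfinite composition.

If $X\to V$ is in $J$, its retraction induces a retraction of $E_0\to E\ev V$. Thus the contraction axiom holds, and all operads are admissible.

On the other hand, $g=(j^{\pp2})_{\Sigma_2}$ is dual to the map of fixed points
$$\{e\}\to\{(e,e),(x,y)\}.$$
So $g$ is one of the two projections $\mathbf2\times\mathbf2\to\mathbf2$. Both projections are weak equivalences, but the pushout of either along the other is $\mathbf2\to\mathbf0$, which is not. Hence $g$ is not an h-cofibration, and it has a pushout that is not a weak equivalence. This proves Theorem~\ref{intro4}(a).

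\subsection{Transfinite compositions need a hypothesis}\label{exB}
A \emph{marked set} is a set with a subset of marked elements. A \emph{marked graph} is a marked set of vertices with a binary relation of directed edges. Morphisms preserve marks and edges. Let $\C$ be the product of these two locally presentable categories, in degrees $0$ and $1$. Define
$$(S,G)\otimes(S',G')=\bigl(S\times S',\ (S\times G')\sqcup(G\times S')\bigr).$$
A pair is marked if at least one entry is marked, and edges change only the graph coordinate. A colimit in $\C$ is the colimit of the underlying sets, with the images of all marks and edges. So $\otimes$ preserves colimits in each variable, and $\C$ is closed symmetric monoidal.

Let $\cN$ consist of the unit, a single marked vertex, and the unmarked infinite path $v_0\to v_1\to\cdots$. Let $K=\{j\}$, where $j$ includes a marked vertex $x$ into the graph $x\to y$ with $y$ unmarked.

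For $X\in\C$, define $X^+$ as follows. If $X$ has no marked vertex, put $X^+=X$. Otherwise add one unmarked vertex $\infty$ and an edge to it from each marked vertex. An infinite path cannot pass through $\infty$, so $p(X^+)=p(X)$. The object $X^+$ is $J$-injective. Hence every retract $X\to V$ of a relative $J$-cell complex admits a map $V\to X^+$ under $X$, and is a weak equivalence. Pushout products of two generators of degree $1$ are isomorphisms. By Lemma~\ref{pattern}, $\C$ is a combinatorial symmetric monoidal model category. Its unit and the domains of $I$ and $J$ are cofibrant.

We claim that $\C$ is symmetric h-monoidal. Call $D\to D'$ an \emph{inclusion} if it is injective, reflects marks and edges, and no edge goes from $D'\setminus D$ to $D$. The maps in $I$ are inclusions. Inclusions are closed under pushouts, transfinite composites and retracts, so all cofibrations are inclusions. They are also closed under tensoring with an object and under passing to orbits of a group action. The domain of a pushout product of inclusions is the union of its faces. It carries the induced marks and edges, because any edge ending in a face lies in that face. Therefore $Y\otimes_{\Sigma_n}s^{\pp n}$ is an inclusion for every finite family $s$ of cofibrations.

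Let $Z\to Z'$ be a pushout of an inclusion $D\to D'$. A path that leaves $Z$ never returns, so
$$p(Z')=p(Z)\cup p(D'\setminus D).$$
Thus inclusions are h-cofibrations, which proves the nonacyclic half.

Now let $s\colon X\to V$ be a finite family of acyclic cofibrations. Using the maps $V\to X^+$, the inclusion
$$Y\otimes_{\Sigma_n}X^{\otimes n}\to Y\otimes_{\Sigma_n}(X^+)^{\otimes n}$$
factors through the domain and then the codomain of $Y\otimes_{\Sigma_n}s^{\pp n}$. The only elements it adds are vertices with a coordinate $\infty$. Each of them has no outgoing edge and receives an edge from an old marked vertex. So this inclusion does not change $p$, and $Y\otimes_{\Sigma_n}s^{\pp n}$ is a weak equivalence. This proves the claim.

The contraction axiom holds as well. For the maps $N\to N\sqcup N$, the map $E_0\to E\ev V$ has a retraction. For $j$, it is a single pushout of $E_1\otimes j$, since $j^{\pp n}$ is invertible for $n\ge2$. The map $E_1\otimes j$ is an h-cofibration and a weak equivalence, and $\C$ is left proper, so this pushout is a weak equivalence.

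Finally, let $R$ be the marked one-element set. It is a monoid with $R\otimes R=R$, and its modules are the objects all of whose elements are marked. The free map $R\otimes j$ adds an edge to a new marked vertex. Starting from one marked vertex and attaching $R\otimes j$ repeatedly at the last vertex, we obtain an infinite path. The composite has the left lifting property against all underlying fibrations of modules, but is not a weak equivalence. So $R$ is not admissible. This proves Theorem~\ref{intro4}(b), and shows that (Ch1) cannot be omitted from Theorem~\ref{adm}.

\subsection{Free algebras do not always detect rectification}\label{exC}
Let $G=\mathbf Z/2$ and let $\C$ be the cartesian category of $G$-sets. Let the weak equivalences be the maps that are bijective on fixed points, and put
$$I=\{\emptyset\to*,\ *\sqcup*\to*\},\qquad J=\emptyset.$$
The $I$-injective maps are exactly the weak equivalences, so this is a combinatorial model structure in which every map is a fibration. Every map between trivial $G$-sets is a cofibration, which gives the pushout product axiom and tractability. The cofibrations are the maps that restrict to a bijection between the sets of nonfixed points. Taking fixed points preserves pullbacks, filtered colimits and pushouts along cofibrations. Hence $\C$ is proper and its weak equivalences are closed under filtered colimits. Since $J$ is empty, all operads are admissible.

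Let $M$ be the monoid of all self-maps of $\{0,1\}$, with product $xy=y\circ x$. Let $G$ act on $M$ by conjugation with the transposition $\tau$. This action exchanges the two constant maps, so the fixed points form the submonoid $H=\{1,\tau\}$. The inclusion $f\colon H\to M$ is a map of monoids in $\C$, and $H\times Z\to M\times Z$ is a weak equivalence for every $Z$.

The one-point left $H$-module is cofibrant. Indeed, it is obtained from the free module $H$ by attaching the cell $*\sqcup*\to*$ along the fixed points $1$ and $\tau$. Its image under $f_*$ is $M/(x\sim x\tau)$. This set has two elements, the class of the bijections and the class of the constant maps, and both are fixed. The unit at the one-point module is therefore not a weak equivalence, so $f$ does not induce a Quillen equivalence. This proves Theorem~\ref{intro4}(c), and shows that bar exactness cannot be omitted from Theorem~\ref{transport}.

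\end{document}
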